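\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{B_\rho}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tm}{T_{max}}
\newcommand{\nw}[1]{\|#1\|_{W^{1,2}(\Omega)}}

\begin{document}
\title{A short proof of finite-time blowup in the parabolic-parabolic
quasilinear Keller-Segel system in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short and elementary proof of the theorem of Cie\'slak and Stinner on
finite-time blowup of radial low-energy solutions to the fully parabolic
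quasilinear Keller-Segel system in a ball of dimension $n\ge3$. The second
equation is tested once, on a small ball, and everything outside this ball is
absorbed by the Liapunov functional itself. No a priori estimate for the
chemoattractant is needed. As a consequence, the energy threshold depends on the
initial data only through the mass of the cells.
\end{abstract}

\section{Introduction}\label{section1}
We study radial solutions of the quasilinear Keller-Segel system
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\nabla\cdot(\psi(u)\nabla v), & x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega=B_R\subset\R^n$ with $n\ge3$ and $R>0$, and
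$\psi(s)=s\beta(s)$, where $\phi,\beta\in C^2([0,\infty))$ are positive on
$[0,\infty)$. We call $(u_0,v_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega)$
\emph{admissible} if both functions are radial and positive in $\bar\Omega$,
and we write $\tm$ for the maximal existence time of the corresponding
classical solution.

The model goes back to \cite{KS}. It describes cells of density $u$ attracted
by a signal $v$ which they secrete, and the nonlinearities account for volume
filling \cite{PH}. Finite-time blowup was first proved for parabolic-elliptic
versions \cite{JL,Na}. In the fully parabolic case, after the special planar
solutions of \cite{HV} and the one-dimensional result of \cite{CL}, Winkler
\cite{W13} found a general method for $n\ge3$ and $\phi\equiv\beta\equiv1$: he
bounded the negative of the Liapunov functional by a sublinear power of its
dissipation rate. Cie\'slak and Stinner carried this over to \eqref{0} in
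\cite{CS12} and weakened their hypothesis on $\psi$ in \cite{CS15}. Cao and
Fuest \cite{CF} streamlined the estimate near the origin and reached further
nonlinearities, which we do not consider here.

The proofs in \cite{W13,CS12,CS15,CF} estimate $\int|\nabla v|^2$ separately on
a small ball and on the remaining annulus. They all rest on a pointwise bound
$v(x,t)\le B|x|^{-\kappa}$, which comes from smoothing properties of the heat
semigroup and makes the constants depend on $v_0$. For
$\phi\equiv\beta\equiv1$, Mizoguchi \cite{Mi} and Lin and Zhang \cite{LZ}
obtained thresholds given by the energies of steady states, and hence by the
mass alone. The proof in \cite{LZ}, which covers all $n\ge3$, takes both the
pointwise bound and the main inequality of \cite{W13} as input. The purpose of
this note is to show that neither the pointwise bound nor the gradient estimate
on the annulus is needed to prove blowup.

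To state the results, fix $s_0>0$ and put
\[
G(s):=\int_{s_0}^s\int_{s_0}^\sigma\frac{\phi(\tau)}{\psi(\tau)}\,d\tau\,d\sigma,
\qquad
H(s):=\int_0^s\frac{\sigma\phi(\sigma)}{\psi(\sigma)}\,d\sigma,\qquad s>0.
\]
Both functions are nonnegative. The hypotheses of \cite{CS12} are that, for some
$a,b,c_0>0$,
\begin{align}
G(s)&\le a s^{2-\alpha} &&\text{for } s\ge s_0,
   \text{ where } \alpha>\tfrac2n,\label{G1}\\
H(s)&\le\gamma G(s)+b(s+1) &&\text{for } s>0,
   \text{ where } 0<\gamma<\tfrac{n-2}{n},\label{H1}\\
\psi(s)&\ge c_0 s &&\text{for } s\ge0.\label{psi}
\end{align}
The last one implies, with $L=1/c_0$, the condition used in \cite{CS15}: there
is $L>0$ such that
\begin{equation}\label{L}
\frac{s^2}{\psi(s)}\le L\,(G(s)+s+1)\qquad\text{for } s>0.
\end{equation}
With $\nw{v}^2=\io|\nabla v|^2+\io v^2$, the Liapunov functional and its
dissipation rate are
\begin{align*}
\F(u,v)&:=\frac12\nw{v}^2-\io uv+\io G(u),\\
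\D(u,v)&:=\io(\Delta v-v+u)^2
  +\io\psi(u)\Big|\frac{\phi(u)}{\psi(u)}\nabla u-\nabla v\Big|^2 .
\end{align*}
Constants may depend on $n$, $R$ and the parameters in \eqref{G1}--\eqref{L}
without mention. The main theorem of \cite{CS12} is the following.

\begin{theo}[{\cite[Theorem 1.1]{CS12}}]\label{theo1}
Let \eqref{G1}, \eqref{H1} and \eqref{psi} hold. For all $m>0$ and $A>0$ there
are $K(m)>0$ and $T(m,A)>0$ with the following property. If $(u_0,v_0)$ is
admissible and
\[
\io u_0=m,\qquad \nw{v_0}\le A,\qquad \F(u_0,v_0)\le-K(m)(1+A^2),
\]
then the solution of \eqref{0} blows up at a finite time $\tm\le T(m,A)$.
\end{theo}

Our argument directly gives a stronger statement, in which $A$ does not appear.
It also contains \cite[Theorem 1.1]{CS15}.

\begin{theo}\label{theo2}
Let \eqref{H1} and \eqref{L} hold. There are $T_0>0$ and, for each $m>0$, a
number $K(m)>0$ such that for all admissible $(u_0,v_0)$ with $\io u_0=m$ and
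$\F(u_0,v_0)\le-K(m)$ the solution of \eqref{0} blows up at a finite time
\begin{equation}\label{time}
\tm\le T_0\left(\frac{K(m)}{-\F(u_0,v_0)}\right)^{\frac{2}{n-2}}\le T_0 .
\end{equation}
\end{theo}

Condition \eqref{G1} serves only to ensure that such data exist.

\begin{cor}\label{cor}
If \eqref{G1}, \eqref{H1} and \eqref{L} hold, then for every $m>0$ there are
admissible data with $\io u_0=m$ whose solution blows up in finite time.
\end{cor}

The idea is to split the function $v$ in $\io uv$, instead of the domain in
$\io|\nabla v|^2$. For $0<\rho\le R$ we have, in radial notation,
\begin{equation}\label{split}
\io uv=\ib u\,\big(v-v(\rho)\big)+\io u(x)\,v\big(\max\{|x|,\rho\}\big)\,dx .
\end{equation}
By radial symmetry the last integral is at most \emph{linear} in $\nw{v}$, so
the quadratic term of $\F$ absorbs it without any use of the equations. The
first integral on the right is handled by one test function of Pohozaev type,
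whose $L^2$-norm carries a factor $\rho$. Apart from local existence, we use
only integration by parts and the inequalities of Cauchy-Schwarz and Young. In
particular, the $L^1$-bound for $v$ and the Gagliardo-Nirenberg interpolations
of \cite{W13,CS12} disappear together with the semigroup estimates.

Several ingredients are known. Comparing $\F$ with $\D$ by means of a variable
small radius is Winkler's strategy \cite{W13}. The positive terms of $\F$ were
used for absorption in \cite{CS12}, and we use \eqref{L} as in \cite{CS15}.
Pohozaev's multiplier $x\cdot\nabla v$ \cite{Po} was applied to steady states
of \eqref{0} in \cite{W10}, and on small balls, with the dissipation as a
remainder, in \cite{Mi}, \cite[Section~3]{CF} and \cite[Lemma~2.2]{LZ}. For the
semilinear system in a disk, $v$ is cut off at the boundary of an inner ball in
\cite{MW} in order to apply the Moser-Trudinger inequality (see the account in
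\cite{MLL}). In the same planar setting, Mao, Liu and Li \cite{MLL} absorb the
term $mv(R)$ into the energy and obtain a logarithmic inequality between $\F$
and $\D$ with no restriction on the size of $v$. Our contribution is the
combination of \eqref{split} with the test function of Lemma~\ref{lem3.2} in
dimensions $n\ge3$.

\section{Preliminaries}\label{section2}
The only result we quote is the standard local theory, which defines the
solution and the time $\tm$ appearing in the theorems (see \cite{Am,HW,Wr}).
For admissible data and $q>n$, problem \eqref{0} has a unique maximal classical
solution with
\[
u\in C^0(\bar\Omega\times[0,\tm)),\quad v\in C^0([0,\tm);W^{1,q}(\Omega)),\quad
u,v\in C^{2,1}(\bar\Omega\times(0,\tm)).
\]
Both components are radial and positive. If $\tm<\infty$, then the solution
blows up, that is, $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as
$t\nearrow\tm$.

For completeness we prove the two classical facts used below.

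\begin{lem}\label{lem2.1}
Along such a solution $\io u=\io u_0$, the function $t\mapsto\F(u,v)$ is
continuous on $[0,\tm)$, and $\frac{d}{dt}\F(u,v)=-\D(u,v)$ on $(0,\tm)$.
\end{lem}
\proof Continuity follows from the regularity above. The first equation in
\eqref{0} reads $u_t=\nabla\cdot\big(\psi(u)\nabla(G'(u)-v)\big)$, with no flux
through $\partial\Omega$. Hence the mass is conserved, and
\[
\frac{d}{dt}\F(u,v)=\io(-\Delta v+v-u)\,v_t+\io(G'(u)-v)\,u_t=-\D(u,v)
\]
by integration by parts. \qed

The second fact is a version of the radial lemma of Strauss \cite{St} and Ni
\cite{Ni}. We denote the area of the unit sphere in $\R^n$ by $\omega_n$.

\begin{lem}\label{lem2.2}
There is $C_0>0$ such that every radial $v\in C^1(\bar\Omega)$ satisfies
\[
r^{n-2}v^2(r)\le C_0\nw{v}^2\qquad\text{for all } r\in(0,R].
\]
\end{lem}
\proof Since $n\ge3$, we have
$(r^{n-2}v^2)_r\ge r^{n-3}(v^2+2rvv_r)\ge-r^{n-1}v_r^2$. Integration over
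$(r,R)$ gives
\[
\omega_nr^{n-2}v^2(r)\le\omega_nR^{n-2}v^2(R)+\io|\nabla v|^2,
\]
and $\omega_nR^nv^2(R)=\io\nabla\cdot(xv^2)\le(n+R)\nw{v}^2$. \qed

\section{Finite-time blowup: a lower bound for the Liapunov functional}\label{section3}
In this section we bound $-\F$ in terms of $\D$, the mass and a free radius
$\rho$ (Theorem~\ref{theo3.3}). Time plays no role. We assume \eqref{H1} and
\eqref{L}, and let $u\in C^1(\bar\Omega)$ and $v\in C^2(\bar\Omega)$ be any
radial functions with $u>0$ in $\bar\Omega$ and $\io u=m$.

Because $\gamma<\frac{n-2}{n}$, we can fix
$\lambda\in(\frac1{n-2},\frac1{n\gamma})$, and then $\delta\in(0,\frac12)$ so
small that
\begin{equation}\label{delta}
1-\frac{(n-2)\lambda}{2}\le\frac12-\delta
\qquad\text{and}\qquad n\lambda\gamma+\delta\le1 .
\end{equation}
We set $\rho_0:=\min\{R,\frac{\delta}{4\lambda}\}$ and write
\[
X:=\nw{v},\qquad f:=\Delta v-v+u,\qquad
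g:=\frac{\phi(u)}{\sqrt{\psi(u)}}\nabla u-\sqrt{\psi(u)}\nabla v,
\]
so that $\D(u,v)=\io f^2+\io|g|^2$. We begin with the last term in
\eqref{split}.

\begin{lem}\label{lem3.1}
For all $\rho\in(0,R]$,
\[
\io u(x)\,v\big(\max\{|x|,\rho\}\big)\,dx
\le\frac\delta2X^2+\frac{C_0m^2}{2\delta}\,\rho^{2-n}.
\]
\end{lem}
\proof By Lemma~\ref{lem2.2} the left-hand side is at most
$m\,(C_0\rho^{2-n})^{1/2}X$. Now apply Young's inequality. \qed

The other term in \eqref{split} is where the dissipation enters.

\begin{lem}\label{lem3.2}
Let $C_1:=(1+L)\lambda^2/\delta$. For all $\rho\in(0,\rho_0]$,
\[
\ib u\,\big(v-v(\rho)\big)\le\frac{1-\delta}{2}X^2+\io G(u)
+C_1\rho^2\,\D(u,v)+(n\lambda b+1)(m+|\Omega|).
\]
\end{lem}
\proof On $B_\rho$ put
\[
w:=v-v(\rho)\qquad\text{and}\qquad \xi:=w+\lambda\,x\cdot\nabla v .
\]
Note that $w=0$ on $\partial B_\rho$. Testing $u=-\Delta v+f+v$ with $\xi$ gives
\[
\ib uw=-\ib\xi\,\Delta v-\lambda\ib u\,x\cdot\nabla v+\ib(f+v)\,\xi
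=:I_1+I_2+I_3 .
\]

For $I_1$ we use $-\ib w\Delta v=\ib|\nabla v|^2$ and the pointwise identity
\[
r^{n-1}(x\cdot\nabla v)\Delta v=rv_r\,(r^{n-1}v_r)_r
=\frac12(r^nv_r^2)_r+\frac{n-2}{2}\,r^{n-1}v_r^2 .
\]
Together with \eqref{delta} they yield
\begin{equation}\label{I1}
I_1=\Big(1-\frac{(n-2)\lambda}{2}\Big)\ib|\nabla v|^2
-\frac\lambda2\,\omega_n\rho^nv_r^2(\rho)\le\Big(\frac12-\delta\Big)X^2 .
\end{equation}

In $I_2$ we insert $u\nabla v=\nabla H(u)-\frac{u}{\sqrt{\psi(u)}}\,g$ and
integrate by parts. Using first $H\ge0$ and Young's inequality, and then
\eqref{H1}, \eqref{L}, \eqref{delta} and $G\ge0$, we obtain
\begin{align}
I_2&=n\lambda\ib H(u)-\lambda\omega_n\rho^nH(u(\rho))
   +\lambda\ib\frac{u}{\sqrt{\psi(u)}}\;x\cdot g\nonumber\\
&\le n\lambda\io H(u)+\frac\delta L\io\frac{u^2}{\psi(u)}
   +\frac{L\lambda^2\rho^2}{4\delta}\io|g|^2\nonumber\\
&\le\io G(u)+(n\lambda b+1)(m+|\Omega|)+C_1\rho^2\io|g|^2 .\label{I2}
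\end{align}

Finally, $2\ib w\,x\cdot\nabla v=\ib x\cdot\nabla(w^2)=-n\ib w^2$ and
$n\lambda>1$, so that
\[
\ib\xi^2=(1-n\lambda)\ib w^2+\lambda^2\ib(x\cdot\nabla v)^2\le\lambda^2\rho^2X^2 .
\]
As $\lambda\rho\le\frac\delta4$, the Cauchy-Schwarz and Young inequalities give
\begin{equation}\label{I3}
I_3\le\lambda\rho X\big(\|f\|_{L^2(\Omega)}+X\big)
\le\frac\delta2X^2+C_1\rho^2\io f^2 .
\end{equation}
The claim is the sum of \eqref{I1}, \eqref{I2} and \eqref{I3}. \qed

Adding the two lemmas gives the required bound.

\begin{theo}\label{theo3.3}
There is $C_2(m)>0$, independent of $u$ and $v$, such that
\begin{equation}\label{main}
-\F(u,v)\le C_1\rho^2\,\D(u,v)+C_2(m)\,\rho^{2-n}
\qquad\text{for all }\rho\in(0,\rho_0].
\end{equation}
\end{theo}
\proof We have $-\F(u,v)=\io uv-\frac12X^2-\io G(u)$. When $\io uv$ is
estimated by \eqref{split} and Lemmas~\ref{lem3.1} and \ref{lem3.2}, the terms
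containing $X^2$ and $\io G(u)$ cancel. Since $1\le R^{n-2}\rho^{2-n}$, we
obtain \eqref{main} with
$C_2(m):=\frac{C_0m^2}{2\delta}+R^{n-2}(n\lambda b+1)(m+|\Omega|)$. \qed

\section{Finite-time blowup: proof of the theorems}\label{section4}
We now choose the radius in \eqref{main} according to the current energy, and
show that its square decreases at least linearly in time.

\medskip\noindent
{\bf Proof of Theorem~\ref{theo2}.}\quad Set
\[
K(m):=2C_2(m)\rho_0^{2-n},\qquad T_0:=(n-2)C_1\rho_0^2,
\]
and $y(t):=-\F(u(\cdot,t),v(\cdot,t))$. By Lemma~\ref{lem2.1}, the mass remains
equal to $m$, $y'=\D(u,v)\ge0$, and $y(t)\ge y(0)\ge K(m)$. Therefore
\[
\rho(t):=\rho_0\Big(\frac{K(m)}{y(t)}\Big)^{\frac1{n-2}},\qquad t\in[0,\tm),
\]
lies in $(0,\rho_0]$ and satisfies $C_2(m)\rho^{2-n}=\frac y2$. With this
radius, \eqref{main} becomes $y\le2C_1\rho^2y'$, whence
\[
(\rho^2)'=-\frac{2}{n-2}\cdot\frac{\rho^2y'}{y}\le-\frac1{(n-2)C_1}
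\qquad\text{on }(0,\tm).
\]
Since $\rho^2$ stays positive, $\tm\le(n-2)C_1\rho^2(0)$, which is
\eqref{time}. In particular $\tm$ is finite, so the solution blows up. \qed

\noindent
{\bf Proof of Theorem~\ref{theo1}.}\quad Condition \eqref{psi} implies
\eqref{L}, and $-K(m)(1+A^2)\le-K(m)$. Thus Theorem~\ref{theo2} gives the claim
with $T(m,A):=T_0$. \qed

Both theorems are now proved. We close with a simple family of low-energy data,
obtained by the usual device of concentrating at the origin (compare
\cite{W10}).

\medskip\noindent
{\bf Proof of Corollary~\ref{cor}.}\quad Take nonnegative radial functions
$\zeta,\chi\in C_0^\infty(\Omega)$, extended by zero, such that
$\io\zeta^2=\frac m2$ and $\chi=1$ near the support of $\zeta$. Define
$\sigma>0$ by $\sigma\io|\nabla\chi|^2=\frac m2$. For $\eps\in(0,1)$ the pair
\begin{equation}\label{data}
u_\eps(x):=\frac{m}{2|\Omega|}+\eps^{-n}\zeta^2\Big(\frac x\eps\Big),\qquad
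v_\eps(x):=1+\sigma\eps^{2-n}\chi\Big(\frac x\eps\Big)
\end{equation}
is admissible, with $\io u_\eps=m$ and
\[
\io u_\eps v_\eps\ge\frac{\sigma m}{2}\,\eps^{2-n},\qquad
\frac12\io|\nabla v_\eps|^2=\frac{\sigma m}{4}\,\eps^{2-n}.
\]
After changing $a$ we may assume $\frac2n<\alpha<1$ in \eqref{G1}. Then
$\io G(u_\eps)=O(\eps^{n\alpha-n})$ and $\io v_\eps^2=O(1+\eps^{4-n})$, and both
are $o(\eps^{2-n})$ as $\eps\to0$. Hence
$-\F(u_\eps,v_\eps)\ge\frac{\sigma m}{8}\eps^{2-n}\ge K(m)$ for small $\eps$,
and Theorem~\ref{theo2} applies. \qed

\begin{rem}\rm
The choice $\rho=\rho_0(1+\D(u,v))^{-1/n}$ in \eqref{main} gives an inequality
of the form used in \cite{W13,CS12},
\[
-\F(u,v)\le C(m)\big(1+\D(u,v)\big)^{\frac{n-2}{n}} .
\]
For $\phi\equiv\beta\equiv1$, this is the exponent expected in \cite{MLL} to be
optimal. It indeed cannot be lowered in the class of all positive radial pairs
of mass $m$. The functions \eqref{data} satisfy
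\[
\io(\Delta v_\eps-v_\eps+u_\eps)^2=O(\eps^{-n}),\qquad
\io\frac{|\nabla u_\eps|^2}{u_\eps}=O(\eps^{-2}),
\]
and $\io u_\eps|\nabla v_\eps|^2=O(\eps^{2-n})$ because $\zeta\nabla\chi=0$.
Thus $\D(u_\eps,v_\eps)=O(\eps^{-n})$, while
$-\F(u_\eps,v_\eps)\ge\frac{\sigma m}{8}\eps^{2-n}$ for small $\eps$.
\end{rem}

\end{document}
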